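\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rT}{\mathrm{T}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Lengths and systoles of semi-arithmetic surfaces]{A short proof of the density of lengths and systoles of semi-arithmetic Riemann surfaces}
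\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosac and D\'oria proved that, in each genus $g\ge2$, some length function takes a dense set of values on semi-arithmetic surfaces, and that the systoles of closed semi-arithmetic surfaces are dense in $(0,\infty)$. We give short and elementary proofs of both results. The surfaces are glued from $2g-1$ copies of one quadrilateral, and their semi-arithmeticity is read off the entries of two matrices. A single congruence then defines a covering with the required systole. The same surfaces show that every totally real number field is the invariant trace field of a semi-arithmetic surface of any given genus $g\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Every closed Riemann surface of genus $g\ge2$ is a quotient $S=\Gamma\backslash\Hy$ of the hyperbolic upper half-plane by a torsion-free cocompact Fuchsian group $\Gamma<\PSL(2,\R)$. Such surfaces, marked by a fixed topological surface $F_g$, make up the Teichm\"uller space $\rT_g$. An essential closed curve $\alpha\subset F_g$ has a \emph{length function} $\ell_\alpha:\rT_g\to(0,\infty)$, which records the length of its geodesic representative. The \emph{systole} $\sys(S)$ is the length of a shortest closed geodesic of $S$.

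Up to isometry, only finitely many surfaces of a given genus are arithmetic \cite{Bor81}. Schmutz Schaller and Wolfart \cite{SW} introduced the wider class of \emph{semi-arithmetic} surfaces, for which one asks only that the traces be algebraic integers and that the invariant trace field be totally real. Cosac and D\'oria showed that this class is far more flexible. We state their theorem in a form that contains both Theorem 1.1 and Theorem 3.9 of \cite{CD}. Let $\cR\subset\R$ be the ring of all totally real algebraic integers, and put
\[
\cL=\{\,2a \mid a>0 \text{ and } \sinh a \text{ is a unit of } \cR\,\}.
\]

\begin{theorem}\label{lengths}
The set $\cL$ is dense in $(0,\infty)$. For every $g\ge2$ there is a simple closed curve $\alpha\subset F_g$ such that
\[
\cL\subset\{\,\ell_\alpha(S)\mid S\in\rT_g\text{ is semi-arithmetic}\,\}.
\]
\end{theorem}

Their density theorem for systoles \cite[Theorem 1.2]{CD} holds with the same set.

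\begin{theorem}\label{systoles}
Every element of $\cL$ is the systole of a closed semi-arithmetic surface. In particular, these systoles are dense in $(0,\infty)$.
\end{theorem}

The purpose of this article is to simplify the proofs. In \cite{CD}, lengths are obtained from a chain of subgroups: a trirectangle group, a hexagon group, a genus two group presented by Reidemeister--Schreier rewriting, and finally the groups of its cyclic coverings. Integrality comes from a theorem on generators of trace rings, and density from Dirichlet's unit theorem. We keep one idea of \cite{CD}, which is to make $\sinh a$ a unit in the trirectangle relation $\sinh a\sinh b=\cos\theta$. We then glue the surface of genus $g$ in one step and observe that its group consists of matrices with entries in $\cR$. This needs no presentation, covering or trace identity, and a quadratic equation replaces the unit theorem. The gluing pattern is the familiar staircase, whose hyperbolic realisation by equiangular quadrilaterals appears in the work of Leli\`evre and Silhol \cite[\S4]{LS}.

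For systoles, \cite{CD} uses a quantitative form of residual freeness of surface groups, specially built permutation actions of a free group, and the Milnor--Schwarz lemma. There are other ways to prescribe the shortest geodesic. Douba and Huang \cite{DH} separate totally geodesic hypersurfaces in a covering and then cut and double, while the appendix of \cite{ABMP} builds towers of coverings that keep one simple geodesic and raise the second systole. Here the covering is given by one formula, \eqref{cover} below. It is modelled on the standard proof that a retract of a residually finite group is separable (cf.\ \cite{LR}), combined with the familiar use of traces to distinguish conjugacy classes in congruence quotients.

The construction also yields the following statement. For fields of prime degree at least $3$ it is \cite[Theorem 3.13]{CD}, which disproved a finiteness conjecture of Jeon \cite[Conjecture 2]{Jeon}.

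\begin{theorem}\label{fields}
For every $g\ge2$, every totally real number field is the invariant trace field of a semi-arithmetic surface of genus $g$.
\end{theorem}

The results of \cite{CD} on logarithmic systolic growth are independent of the above and are not treated here. Section \ref{back} gathers the definitions and three elementary facts. Theorem \ref{lengths} is proved in \S\ref{construction}, and Theorems \ref{systoles} and \ref{fields} in \S\ref{applications}.

\section{Background}\label{back}

\subsection{Number theoretic tools}

An algebraic number is \emph{totally real} if all of its Galois conjugates are real. Thus $\cR$ contains $\sqrt2$, and it contains $2\cos\theta=e^{i\theta}+e^{-i\theta}$ whenever $\theta\in\pi\Q$. Any finite subset of $\cR$ generates a totally real number field $L$ and lies in its ring of integers $\cO_L$.

\begin{lemma}\label{unit}
If $x>0$ and $x-x^{-1}\in\cR$, then $x$ is a unit of $\cR$.
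\end{lemma}

\begin{proof}
Put $t=x-x^{-1}$. As a root of $X^2-tX-1$, the number $x$ is an algebraic integer. Each conjugate of $x$ is a root of $X^2-t'X-1$ for some conjugate $t'\in\R$ of $t$, and is real because $t'^2+4>0$. Hence $x\in\cR$, and also $x^{-1}=x-t\in\cR$.
\end{proof}

\begin{cor}\label{dense}
The set $\cL$ is dense in $(0,\infty)$.
\end{cor}

\begin{proof}
The map $x\mapsto x-x^{-1}$ is a homeomorphism $(0,\infty)\to\R$, and $\Z[\sqrt2]\subset\cR$ is dense in $\R$. By Lemma \ref{unit}, the positive units of $\cR$ are therefore dense in $(0,\infty)$. Now apply the homeomorphism $2\sinh^{-1}$.
\end{proof}

\subsection{Semi-arithmetic Fuchsian groups}

We write elements of $\PSL(2,\R)$ as matrices, so that traces are defined up to sign. Let $\Gamma^{(2)}$ be the subgroup of $\Gamma$ generated by all squares. The \emph{invariant trace field} of $\Gamma$ is $k\Gamma=\Q(\tr\gamma\mid\gamma\in\Gamma^{(2)})$.

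\begin{definition}[\cite{SW}]
A cofinite Fuchsian group $\Gamma$, or its quotient $\Gamma\backslash\Hy$, is \emph{semi-arithmetic} if $k\Gamma$ is a totally real number field and the traces of $\Gamma^{(2)}$ are algebraic integers.
\end{definition}

Both conditions plainly hold if $\Gamma<\PSL(2,\cO_L)$ for a totally real number field $L$. This is the only criterion we use.

\subsection{Groups and geometry}

Let $S=\Gamma\backslash\Hy$ be a closed surface. The translation length $\ell(\gamma)$ of $\gamma\in\Gamma$ is positive for $\gamma\neq1$ and satisfies
\begin{equation}\label{trace}
\tr^2\gamma=4\cosh^2\big(\ell(\gamma)/2\big).
\end{equation}
The systole of $S$ is the least value of $\ell$ on $\Gamma\setminus\{1\}$. For each $l>0$, \emph{only finitely many conjugacy classes in $\Gamma$ have translation length less than $l$}. Indeed, each nontrivial such class has a member whose axis passes within $\diam S$ of the point $i$. That member moves $i$ by at most $l+2\diam S$, and $\Gamma$ is discrete.

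We also need the classical trirectangle relation (cf.\ \cite[Theorem 7.17.1]{Beardon}).

\begin{lemma}\label{tri}
Let two geodesic segments of lengths $a,b>0$ leave a point at a right angle, where $\sinh a\sinh b=\cos\theta$ and $0<\theta<\pi/2$. Then the perpendiculars at their far ends meet, and the fourth angle of the resulting quadrilateral is $\theta$.
\end{lemma}

\begin{proof}
Let the segments start at $i$, the first running to the right along the unit circle and the second up the imaginary axis. The perpendiculars are the Euclidean semicircles of radii $r=1/\sinh a$ and $s=e^b$ centred at $d=\coth a$ and at $0$, respectively. Since $(r^2+s^2-d^2)/(2rs)=\sinh a\sinh b$, the claim follows from the Euclidean law of cosines.
\end{proof}

\section{Geometry of semi-arithmetic surfaces}

\subsection{Construction}\label{construction}

Fix $g\ge2$ and $a>0$. Put $n=2g-1$ and $\theta=\pi/(2n)$, define $b>0$ by
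\begin{equation}\label{ab}
\sinh a\,\sinh b=\cos\theta,
\end{equation}
and let
\[
A=\begin{pmatrix}\cosh a&\sinh a\\ \sinh a&\cosh a\end{pmatrix},
\qquad
B=\begin{pmatrix}e^{b}&0\\0&e^{-b}\end{pmatrix}.
\]
These are the translations by $2a$ along the unit circle and by $2b$ along the imaginary axis. Reflect the trirectangle in the proof of Lemma \ref{tri} across these two axes. The four copies form a quadrilateral $Q$, centred at $i$, with all angles equal to $\theta$. The axes meet $Q$ in its horizontal and vertical \emph{midlines}, which have lengths $2a$ and $2b$ and bisect the sides at right angles. By symmetry, $A$ maps the left side of $Q$ onto the right side, and $B$ maps the bottom onto the top.

Take copies $Q_k$ of $Q$, indexed by $k\in\Z/n\Z$. Let $S_{g,a}$ be the space obtained by gluing, for every $k$,
\begin{itemize}
\item the left side of $Q_{-k}$ to the right side of $Q_k$, by means of $A$;
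\item the bottom of $Q_{1-k}$ to the top of $Q_k$, by means of $B$.
\end{itemize}
The horizontal midline of $Q_0$ closes up to a simple curve $\alpha$. The vertical midlines of $Q_0$ and $Q_1$ form a closed curve $\beta$, which crosses $\alpha$ exactly once (Figure \ref{stairs}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\begin{scope}[shift={(-3,1.5)}]
\draw (-1.2,-1) to[bend left=22] (1.2,-1) to[bend left=22] (1.2,1)
      to[bend left=22] (-1.2,1) to[bend left=22] (-1.2,-1);
\draw[dashed,->] (-0.98,0)--(0.98,0) node[right] {$A$};
\draw[dashed,->] (0,-0.74)--(0,0.74) node[above] {$B$};
\fill (0,0) circle (0.03) node[below left] {$i$};
\node at (0.9,0.68) {\small$\theta$};
\node at (0,-1.25) {$Q$};
\end{scope}
\foreach \x/\y in {0/0,0/1,1/1,1/2,2/2} {\draw (\x,\y) rectangle ++(1,1);}
\node at (0.25,0.22) {\small$Q_0$};
\node at (0.25,1.5) {\small$Q_1$};
\node at (1.5,1.5) {\small$Q_{-1}$};
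\node at (1.5,2.5) {\small$Q_2$};
\node at (2.5,2.5) {\small$Q_{-2}$};
\draw[very thick] (0,0.5)--(1,0.5) node[right] {$\alpha$};
\draw[dashed] (0.5,0)--(0.5,2) node[above] {$\beta$};
\end{tikzpicture}
\caption{The tile, and the gluing pattern for $g=3$. The two ends of each row and of each column are identified.}\label{stairs}
\end{figure}

\begin{prop}\label{surface}
The space $S_{g,a}$ is a closed oriented hyperbolic surface of genus $g$. It can be written as $\Gamma\backslash\Hy$ with $A\in\Gamma<\langle A,B\rangle$, and $\alpha$ is the closed geodesic of length $2a$ corresponding to $A$.
\end{prop}

\begin{proof}
Crossing a lateral side in either direction changes the index $k$ to $-k$, and crossing a top or a bottom changes it to $1-k$. So if we walk around a vertex, starting from the upper right corner of $Q_k$ and crossing the right side first, the indices we meet are
\[
k,\quad -k,\quad 1+k,\quad -1-k,\quad k+2,\quad\dots,
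\]
and after four steps we are at the upper right corner of $Q_{k+2}$. Since $n$ is odd, the walk visits all $4n$ corners before it closes. Hence there is a single vertex, with total angle $4n\theta=2\pi$. Thus $S_{g,a}$ is a closed connected oriented hyperbolic surface, and its Euler characteristic is $1-2n+n=2-2g$.

Choose the locally isometric covering $p:\Hy\to S_{g,a}$ that extends the identification $Q\to Q_0$, and let $\Gamma$ be its deck group. The $Q_k$ lift to a tiling of $\Hy$. Label each tile by the isometry $w$ that carries $Q$ onto it and for which $p\circ w$ is one of the identifications $Q\to Q_k$. By the gluing rules, the neighbours of the tile labelled $w$ are labelled $wA^{\pm1}$ and $wB^{\pm1}$. Hence all labels lie in $\langle A,B\rangle$. The elements of $\Gamma$ are exactly the labels of the tiles over $Q_0$. One of them is $A$, since $Q_0$ is its own right neighbour. The axis of $A$ projects to $\alpha$.
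\end{proof}

\begin{proof}[Proof of Theorem \ref{lengths}]
Density is Corollary \ref{dense}. The gluing pattern does not depend on $a$, so we may regard the $S_{g,a}$ as points of $\rT_g$ and $\alpha$ as a fixed curve on $F_g$. Then $\ell_\alpha(S_{g,a})=2a$.

Let $2a\in\cL$, so that $u=\sinh a$ is a unit of $\cR$. By \eqref{ab},
\[
e^a-e^{-a}=2u\in\cR
\qquad\text{and}\qquad
e^b-e^{-b}=(2\cos\theta)\,u^{-1}\in\cR .
\]
Lemma \ref{unit} gives $e^{\pm a},e^{\pm b}\in\cR$, whence also $\cosh a=e^a-u\in\cR$. So all entries of $A$ and $B$ lie in $\cR$. If $L$ is the totally real number field they generate, then
\begin{equation}\label{integral}
\Gamma<\langle A,B\rangle<\PSL(2,\cO_L),
\end{equation}
and $S_{g,a}$ is semi-arithmetic.
\end{proof}

\subsection{Applications}\label{applications}

We first pass to a covering in which a lift of $\alpha$ is a shortest closed geodesic.

\begin{proof}[Proof of Theorem \ref{systoles}]
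Let $2a\in\cL$ and write $S_{2,a}=\Gamma\backslash\Hy$, with $\Gamma$ as in \eqref{integral}. Algebraic intersection with $\beta$, suitably oriented, is a homomorphism $\varphi:\Gamma\to\Z$ with $\varphi(A)=1$. For an integer $m\ge2$, define
\begin{equation}\label{cover}
\Gamma_m=\{\,\gamma\in\Gamma\mid \gamma\equiv\pm A^{\varphi(\gamma)} \pmod{m\cO_L}\,\}.
\end{equation}
This is the set on which two homomorphisms from $\Gamma$ to the finite group $\SL(2,\cO_L/m\cO_L)/\{\pm I\}$ agree. It is therefore a subgroup, and it has finite index because it contains the intersection of their kernels. So $\Gamma_m\backslash\Hy$ is a closed surface, semi-arithmetic by \eqref{integral}.

Call $\gamma\in\Gamma$ \emph{short} if $0<\ell(\gamma)<2a$. Since $A\in\Gamma_m$ and $\ell(A)=2a$, it suffices to find $m$ such that $\Gamma_m$ has no short element. Consider
\[
f(\gamma)=\tr^2\gamma-\tr^2\big(A^{\varphi(\gamma)}\big)\in\cO_L .
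\]
This function is constant on conjugacy classes of $\Gamma$, so it takes only finitely many values on short elements. By \eqref{trace} none of these values is zero, because the translation length of a power of $A$ is an integer multiple of $2a$. As $\cO_L$ is a free abelian group, we can choose $m$ so large that none of them lies in $m\cO_L$. But $f(\Gamma_m)\subset m\cO_L$ by \eqref{cover}. Hence $\Gamma_m$ has no short element, and $\sys(\Gamma_m\backslash\Hy)=2a$.
\end{proof}

\begin{rmk}
The subgroup $\Gamma_m$ need not be normal, so it would not be enough to exclude one representative of each short conjugacy class. The class function $f$ excludes all conjugates at once.
\end{rmk}

We finish with the invariant trace fields. This is the only place where we use Dirichlet's unit theorem \cite[Chapter I, \S7]{Neukirch}, in the following form: if $K$ is totally real of degree $d$, the vectors $(\log|\sigma(u)|)_{\sigma:K\to\R}$, for $u\in\cO_K^\times$, form a full lattice in the hyperplane of $\R^d$ where the coordinates sum to zero.

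\begin{proof}[Proof of Theorem \ref{fields}]
Let $K\subset\R$ be a totally real number field. It has a unit $u>0$ with $\Q(u^2)=K$. Indeed, if $K=\Q$ we take $u=1$. Otherwise the unit theorem gives a unit $u>1$ with $|\sigma(u)|<1$ for every embedding $\sigma\ne\mathrm{id}$, and no such $\sigma$ fixes $u^2$.

Let $\sinh a=u$ and $S_{2,a}=\Gamma\backslash\Hy$. Here $\theta=\pi/6$, so $\sinh^2b=3/(4u^2)$, and the squares of $\sinh a$, $\cosh a$, $\sinh b$, $\cosh b$ all lie in $K$. Any $\sigma\in\mathrm{Gal}(\overline{\Q}/K)$ can only change the signs of these four numbers. Hence $\sigma(A)=\pm A^{\pm1}$ and $\sigma(B)=\pm B^{\pm1}$. Now conjugation by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ inverts $A$ and fixes $B$, while conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ fixes $A$ and inverts $B$. So there is a matrix $C$, depending only on $\sigma$, with $\sigma(\gamma)=\pm C\gamma C^{-1}$ for every word $\gamma$ in $A^{\pm1},B^{\pm1}$. The sign is $+$ on products of squares. Thus $\sigma$ fixes the traces of $\Gamma^{(2)}$, and $k\Gamma\subset K$.

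Algebraic intersection with $\alpha$ defines a homomorphism $\Gamma\to\Z/(g-1)\Z$. It vanishes on $A$, and it is onto because $\beta$ crosses $\alpha$ once. Its kernel $\Gamma'$ has index $g-1$, so $\Gamma'\backslash\Hy$ has genus $g$, and it is semi-arithmetic by \eqref{integral}. Since $A\in\Gamma'$ and $\tr(A^2)=2+4u^2$, we conclude that
\[
K=\Q(u^2)\subset k\Gamma'\subset k\Gamma\subset K. \qedhere
\]
\end{proof}

\end{document}
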